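# A monomer-dimer model with attractive interaction on regular graphs. The exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monomer-dimer model with attractive interaction, previously solved on the complete graph, is solved at finite connectivity for every monomer field $h$ and every coupling $J\ge0$. An explicit formula for the pressure is proved on random $d$-regular graphs for all $d\ge3$, and on every locally tree-like sequence of $d$-regular graphs when $d$ exceeds an absolute constant. The complete-graph solution is shown to hold on all regular graphs of diverging degree. The critical point is found in closed form, the exponents are the mean-field ones, and the coexistence curve is analytic up to and including its endpoint.

## I. Introduction and results

A monomer-dimer configuration on a graph consists of a family of disjoint edges, the dimers, and of the vertices which they leave uncovered, the monomers. When exclusion is the only interaction there is no phase transition [1]. An attraction between neighbouring molecules was already considered in the early theory of adsorption, where Chang treated it in Bethe's approximation [2].

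Alberici, Contucci and Mingione [3] solved the attractive model on the complete graph, and found a line of first order transitions ending in a critical point. Fluctuations, rates of convergence and finite-size corrections were obtained later on the same graph [4, 5, 6]. On locally tree-like graphs the model has been solved, to our knowledge, only without attraction; see [7] and the review [8].

In this paper we keep the attraction and replace the complete graph by a $d$-regular graph, with monomer weight $e^h$, dimer weight $1/d$ and coupling $J/d$. Setting $q=e^{-J/d}$, we find that the system is governed by the consistency equation

$$e^h=\sqrt{1-\tfrac1d}\;\frac{r\,(1+qr)^{d-3/2}}{(r+q)^{d-1}},\qquad r>0. \tag{1}$$

The limiting pressure is the largest value of an explicit function over the solutions of (1), which are at most three. We prove this for all $h\in\mathbb R$ and $J\geq0$, on random regular graphs of any degree $d\ge3$ and on *all* locally tree-like regular graphs of degree $d\ge d_0$. We also extend the solution of [3] to arbitrary regular graphs of diverging degree.

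The monomer density jumps across a curve $h=\gamma(J)$, which starts at the critical point given by

$$r_c=\sqrt2,\qquad e^{-J_c/d}=\frac{\sqrt{2(d-1)(2d-3)}-\sqrt2}{2d-1}. \tag{2}$$

The critical exponents are $\boldsymbol\beta=1/2$ and $\boldsymbol\delta=3$. The curve is analytic also at $J_c$. This holds on the complete graph too, where $C^1$ regularity was obtained in [3].

The main difficulty is the case of arbitrary locally tree-like graphs. We follow the interpolation scheme of [9, 10, 11], which bounds derivatives of the pressure by means of Gibbs measures on the tree. For ferromagnets those bounds come from correlation inequalities and spin-flip symmetry. Here we replace them by inequalities that hold on average for every invariant solution of the tree recursion, and we interpolate along the coexistence curve. The constant $d_0$ is absolute but very large. For $3\le d<d_0$ we prove the formula for random graphs only, and its validity on every locally tree-like sequence remains open.

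Section II states the solution and proves it for random graphs and for diverging degree. Section III describes the phase diagram. Section IV treats locally tree-like graphs. The Appendix collects the elementary estimates.

## II. Imitative monomer-dimer model on regular graphs

**Definition 1.** Let $G$ be a simple $d$-regular graph with $N$ vertices. For a dimer configuration $D$, let $M(D)$ be the number of monomers. Call an edge *mixed* if exactly one of its endpoints is a monomer, and let $I(D)$ be the number of edges that are not mixed. The partition function and the pressure are

$$Z_G=\sum_D d^{-|D|}\exp\Big(hM(D)+\frac Jd\,I(D)\Big),\qquad p_G(h,J)=\frac{\log Z_G}{N}.$$

Let $m_G$ be the expected fraction of monomers and $k_G$ the expected fraction of mixed edges. Then $p_G$ is convex and

$$\partial_hp_G=m_G,\qquad \partial_Jp_G=\tfrac12(1-k_G),\qquad 0\le p_G-h-\tfrac J2\le\tfrac12e^{-2h}. \tag{3}$$

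The last bound follows by dropping the hard-core constraint.

**Definition 2.** For $d\geq3$ set $x=e^h$, $q=e^{-J/d}$, $\sigma=1-1/d$ and $\nu=1-q^2\le 2J/d$. For $r>0$ set

$$\rho(r)=\frac{r+q}{1+qr},\qquad L=\log\rho,\qquad Y(r)=r(r+q)+\frac{1+qr}{\sigma},$$

$$\mu(r)=\frac{r(r+q)}{Y(r)},\qquad\kappa(r)=\frac{2qr}{Y(r)},$$

$$H(r)=\log r-\tfrac12\log(1+qr)-(d-1)L(r)+\tfrac12\log\sigma,$$

$$\widetilde p(r)=\tfrac J2+\tfrac12\log\sigma+(d-\tfrac32)\log(1+qr)-(\tfrac d2-1)\log Y(r).$$

Equation (1) reads $h=H(r)$. Since $\mu/(1-\mu)=\sigma r\rho(r)$, the function $\mu$ increases from $0$ to $1$. Define

$$p_d(h,J)=\max\{\widetilde p(r):H(r)=h\},$$

$$p_\infty(h,J)=\max_{0\le m\le1}\Big\{hm+\tfrac J2\big(m^2+(1-m)^2\big)+\mathsf s(m)\Big\},$$

where $\mathsf s(m)=-m\log m-\frac{1-m}2\,(1+\log(1-m))$.

A sequence of graphs is *locally tree-like* if, for every fixed radius, the fraction of vertices whose ball of that radius is a tree tends to $1$.

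**Theorem 1.** *There is an absolute constant $d_0$ such that the following hold for all $h\in\mathbb R$ and $J\ge0$.*

*i) If $d\ge3$ and $G_N$ is a uniformly random $d$-regular graph on $N$ vertices ($dN$ even), then $p_{G_N}\to p_d$ almost surely.*

*ii) If $d\ge d_0$ and $(G_n)$ is any locally tree-like sequence of $d$-regular graphs, then $p_{G_n}\to p_d$.*

*iii) If $(G_n)$ is any sequence of regular graphs with degree tending to infinity, then $p_{G_n}\to p_\infty$.*

**Remark 1.** For complete graphs, part iii) is the variational principle of [3, Theorem 2]. To recover the form given there, write $m^2=\max_{m'}(2mm'-m'^2)$ and maximise over $m$ first. Replacing $d=N-1$ by $N$ changes $\log Z$ by a bounded amount.

At finite degree there is a variational principle as well. Choose unit vectors $\mathbf a,\mathbf b\in(0,\infty)^2\times\{0\}$ with $\mathbf a\cdot\mathbf b=q$, and let $\mathbf e=(0,0,1)$. Set

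$$f(z)=x\,(\mathbf a\cdot z)^d+\sqrt d\,(\mathbf e\cdot z)(\mathbf b\cdot z)^{d-1},\qquad\|f\|=\max_{|z|=1}|f(z)|.$$

**Proposition 1.** *One has $p_d=J/2+\log\|f\|$, and $\|f\|$ is attained at a vector with positive coordinates. Along any smooth family of solutions of (1),*

$$\mathrm d\widetilde p=\mu\,\mathrm dh+\tfrac12(1-\kappa)\,\mathrm dJ. \tag{4}$$

*Proof.* The coefficients of $f$ are nonnegative, so there is a nonnegative maximiser. It is parallel to $\nabla f$, hence it is a positive combination of $\mathbf a,\mathbf b,\mathbf e$. For $z=r\mathbf a+\mathbf b+\mathbf e/(\sqrt d\,S)$ we have

$$f(z)=x(r+q)^d+\frac{(1+qr)^{d-1}}S,\qquad|z|^2=1+2qr+r^2+\frac1{dS^2}.$$

The coefficients of $\mathbf a,\mathbf b,\mathbf e$ in $z$ and in $\nabla f(z)$ are proportional exactly when

$$S^2(1+qr)=\sigma,\qquad rS=x\rho(r)^{d-1}.$$

Eliminating $S$ gives (1). At a solution $|z|^2=Y$ and $f(z)=S(1+qr)^{d-1}Y$, so $\widetilde p=J/2+\log(f(z)/|z|^d)$.

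The last logarithm is stationary in $(r,S)$. Its partial derivatives in $h$ and $q$ are $\mu$ and $dr/Y$, which gives (4). ∎

### A. Random regular graphs

Controlling a second moment by a multiplicative norm is an idea used for ferromagnetic spin systems in [12]. For first moments expressed as maxima on a sphere see [13]. The multiplicativity needed here is due to [14].

*Proof of Theorem 1 i).* We work in the pairing model. The symmetric tensor

$$T=x\,\mathbf a^{\otimes d}+d^{-1/2}\sum_{i=1}^d\mathbf b^{\otimes(i-1)}\otimes\mathbf e\otimes\mathbf b^{\otimes(d-i)}$$

has nonnegative entries, and $T(z,\dots,z)=f(z)$. Placing $T$ at each vertex and contracting along the edges gives $\mathcal Z:=e^{-JN/2}Z_G$.

*I. First moment.* Let $c_n$ be the coefficient of $z^n$ in $f^N$. Then

$$\mathbb E\mathcal Z=\sum_{n_1,n_2,n_3\text{ even}}c_n\,\frac{\prod_i(n_i-1)!!}{(dN-1)!!}.$$

By Stirling's formula the fraction is comparable to $\prod_i(n_i/dN)^{n_i/2}=\max_{|z|=1}z^n$. Hence $\mathbb E\mathcal Z\le N^{O(1)}\|f\|^N$.

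Conversely, at a positive maximiser some monomial of $f^{N-1}$ has value at least $N^{-O(1)}\|f\|^{N-1}$. Its exponents become even after multiplication by one of the monomials $z_1^iz_2^{d-i-j}z_3^j$ with $i,j\in\{0,1\}$, all of which occur in $f$. Thus $\mathbb E\mathcal Z\ge N^{-O(1)}\|f\|^N$.

*II. Second moment.* The square $\mathcal Z^2$ is the contraction of $T\otimes T$. By Banach's theorem [15], a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. So, for a $3\times3$ matrix $u$ with rows $u_i$ and $\sum|u_i|^2=1$,

$$(T\otimes T)(u,\dots,u)=\sum T_{i_1\dots i_d}\,T(u_{i_1},\dots,u_{i_d})\le\|f\|\,f(|u_1|,|u_2|,|u_3|)\le\|f\|^2.$$

The upper bound of step I, applied to $T\otimes T$, gives $\mathbb E\mathcal Z^2\le N^{O(1)}\|f\|^{2N}$. By the Paley–Zygmund inequality, $\mathcal Z\ge\frac12\mathbb E\mathcal Z$ with probability at least $N^{-O(1)}$.

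*III. Concentration.* Removing the dimer from a given edge is injective and changes the weight by a bounded factor. Therefore deleting an edge changes $\log\mathcal Z$ by a bounded amount, and switching two edges changes it by at most some $C=C(d,h,J)$. For such a function, [16, Theorem 2.19] gives

$$\mathbb P(|\log\mathcal Z-\mathbb E\log\mathcal Z|\ge t)\le2e^{-t^2/(dNC^2)}.$$

With step II and Jensen's inequality this yields $\mathbb E\log\mathcal Z=N\log\|f\|+o(N)$. The pairing is simple with probability bounded away from zero [16], so the Borel–Cantelli lemma concludes the proof. ∎

### B. Graphs of diverging degree

The analogous universality for Ising and Potts models is proved in [17]. The upper bound below uses conditioning on a random set of vertices, as in [18].

*Proof of Theorem 1 iii).* **[Lower bound]** Take coupling $0$ and field $h_0=\log x_0$. The probability that $v$ is a monomer is $x_0\,y_{G,v}$, where by the Heilmann–Lieb recursion

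$$1/y_{G,v}=x_0+d^{-1}\sum_{u\sim v}y_{G-v,u}.$$

Consider the largest and smallest values of $y$ over all graphs obtained from $G_n$ by deleting at most $j$ vertices. Let $\overline y$ and $\underline y$ be their upper and lower limits as $n\to\infty$ and then $j\to\infty$. The recursion gives

$$\overline y\,(x_0+\underline y)\le1\le\underline y\,(x_0+\overline y),$$

so $\overline y=\underline y$.

Hence, uniformly, one vertex is a monomer with probability tending to $m$ and two distinct vertices are with probability tending to $m^2$, where $x_0=m/\sqrt{1-m}$. Integrating from $h_0=+\infty$ with (3) gives $p_{G_n}(h_0,0)\to h_0m+\mathsf s(m)$. Now bound $p_{G_n}(h,J)$ from below by the tangent plane at $(h_0,0)$, and optimise over $m$.

**[Upper bound]** Let $n_v$ be the indicator that $v$ is covered by a dimer. A bar denotes the average over the neighbours of $v$. The Kahn–Lovász inequality [19] states that a graph with degrees $k_v\geq1$ has at most $\prod_v(k_v!)^{1/(2k_v)}$ perfect matchings. Thus, for fixed $\epsilon\in(0,1)$ and large $d$,

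$$Z_G\le\sum_{n\in\{0,1\}^N}\exp\sum_v\psi(n_v,\bar n_v),$$

$$\psi(z,y)=h(1-z)+\tfrac z2\big(\log(y+\epsilon)-1\big)+\tfrac J2\big(zy+(1-z)(1-y)\big).$$

The logarithm of this sum is $\operatorname{Ent}(n)+\sum_v\mathbb E\psi(n_v,\bar n_v)$, where $n$ has the corresponding Gibbs law and $\operatorname{Ent}$ is the Shannon entropy.

Reveal each $n_v$ independently with probability $\epsilon$, and let $z_v$ be the conditional mean of $n_v$. With $\mathsf h$ the binary entropy,

$$\operatorname{Ent}(n)\le\epsilon N\log2+\sum_v\mathbb E\,\mathsf h(z_v).$$

The sum over the revealed neighbours, divided by $\epsilon d$, estimates $\bar n_v$ with mean square error at most $1/(\epsilon d)$. The conditional mean $\bar z_v$ does at least as well. Since $\psi$ is affine in $z$ and Lipschitz in $y$, we get $\mathbb E\psi(n_v,\bar n_v)=\mathbb E\psi(z_v,\bar z_v)+o(1)$.

Finally, $\psi$ is concave in $y$, and $\varphi(z)=(\partial_y\psi)(z,z)$ is increasing. Hence

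$$\sum_v\big[\psi(z_v,\bar z_v)-\psi(z_v,z_v)\big]\le-\frac1d\sum_{\text{edges }uv}(\varphi(z_u)-\varphi(z_v))(z_u-z_v)\le0.$$

So $\limsup p_{G_n}\le\epsilon\log2+\max_z[\mathsf h(z)+\psi(z,z)]$, which tends to $p_\infty$ as $\epsilon\to0$. ∎

## III. Analysis of the solution

### A. Solutions of the consistency equation and the "wall"

The function $H$ tends to $-\infty$ at $0$ and to $+\infty$ at $\infty$, and

$$H'(r)=\frac{q-\big(d-2-(d-\frac12)q^2\big)r+\frac q2r^2}{r(r+q)(1+qr)}. \tag{5}$$

The numerator has two positive zeros $\phi_1<\sqrt2<\phi_2$ exactly when $d-2-(d-\frac12)q^2>\sqrt2\,q$. This is the condition $J>J_c$, with $J_c$ given by (2). At $J=J_c$ there is a double zero at $\sqrt2$, and there we set $h_c=H(\sqrt2)$ and $m_c=\mu(\sqrt2)$.

Write $r_1$ for the smallest solution of (1) and $r_2$ for the largest, and put $\mu_i=\mu(r_i)$, $\kappa_i=\kappa(r_i)$. For $J\le J_c$ the solution is unique. For $J>J_c$ there are three solutions $r_1<r_0<r_2$ when $H(\phi_2)<h<H(\phi_1)$, and only one outside the closure of this interval.

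**Proposition 2 (The wall).** *For $J>J_c$ there is a unique $\gamma(J)\in(H(\phi_2),H(\phi_1))$ such that the maximum defining $p_d$ is attained only at $r_1$ if $h<\gamma(J)$, and only at $r_2$ if $h>\gamma(J)$. The function $\gamma$ is analytic, and*

$$\gamma'(J)=\frac{\kappa_2-\kappa_1}{2(\mu_2-\mu_1)}. \tag{6}$$

*Proof.* By (4), $\widetilde p\,'=\mu H'$. Thus any two solutions $r,\tilde r$ of (1) satisfy

$$\widetilde p(\tilde r)-\widetilde p(r)=\int_r^{\tilde r}(h-H)\,\mathrm d\mu. \tag{7}$$

It follows that $r_0$ is never a maximum point, and that $\widetilde p(r_2)-\widetilde p(r_1)$ is negative at $h=H(\phi_2)$ and positive at $h=H(\phi_1)$. The $h$-derivative of this difference is $\mu_2-\mu_1>0$. The implicit function theorem and (4) give the rest. ∎

Off the wall $h=\gamma(J)$, let $m^*$ be the value of $\mu$ at the maximum point. It is analytic except at $(h_c,J_c)$. By convexity it is the limiting monomer density in cases i) and ii) of Theorem 1. By Lemma A2, the wall has the asymptote $h=\frac{d-1}2\log(1-\frac1d)$.

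### B. Critical exponents

**Theorem 2.** *Let $d\ge3$. The function $\gamma$ extends analytically to a neighbourhood of $J_c$, with $\gamma(J_c)=h_c$. Along the wall, for some $C>0$,*

$$\mu_2-m_c\sim m_c-\mu_1\sim C\,(J-J_c)^{1/2}.$$

*Along any $C^1$ curve crossing the wall transversally at the critical point, $|m^*-m_c|$ is comparable to the cube root of the distance from that point. The same statements hold for the complete graph.*

*Proof.* Write $H$ as a function $\mathsf H(m,J)$ of $m=\mu(r)$. By (5), at the critical point

$$\mathsf H_m=\mathsf H_{mm}=0,\qquad\mathsf H_{mmm}>0,\qquad\mathsf H_{mJ}<0.$$

For the complete graph take $\mathsf H=\log m-\frac12\log(1-m)-(2m-1)J$. These relations and the equal-area rule (7) hold for it too.

By (7) and integration by parts, two densities $u\pm v$ with $v>0$ coexist exactly when

$$\int_{-1}^1\mathsf H_m(u+vy,J)\,\mathrm dy=0,\qquad\int_{-1}^1(1-y^2)\,\mathsf H_{mm}(u+vy,J)\,\mathrm dy=0.$$

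Both integrals are even in $v$, hence analytic in $(u,v^2,J)$. At the critical point their Jacobian determinant in $(u,v^2)$ is $-\frac49\mathsf H_{mmm}^2\neq0$. So $u$ and $v^2$ are analytic functions of $J$ near $J_c$, and

$$(v^2)'(J_c)=-6\,\mathsf H_{mJ}/\mathsf H_{mmm}>0.$$

This gives the exponent $1/2$. It also shows that $\gamma=\frac12[\mathsf H(u+v,J)+\mathsf H(u-v,J)]$ is analytic, with $\gamma'(J_c)=\mathsf H_J$.

Every solution of $h=\mathsf H(m,J)$ tends to $m_c$ at the critical point. Taylor's formula then gives

$$h-h_c-\gamma'(J_c)(J-J_c)=\big(\tfrac16\mathsf H_{mmm}+o(1)\big)(m^*-m_c)^3+o(|J-J_c|).$$

Along a transversal curve the absolute value of the left side is comparable to the distance from the critical point. ∎

## IV. Imitative monomer-dimer model on locally tree-like graphs

### A. Invariant solutions on the tree

**Definition 3.** A *solution* on the $d$-regular tree assigns positive numbers $P,S$ to each directed edge $(v,u)$ so that, with $r=P/S$ and $\eta=1/(S+qP)$,

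$$P_{vu}=x\prod_{i\sim v,\,i\ne u}\rho(r_{iv}),\qquad S_{vu}=\frac1d\sum_{i\sim v,\,i\ne u}\eta_{iv}. \tag{8}$$

An *invariant solution* is a random solution whose law is invariant under the automorphisms of the tree.

We have $xq^{d-1}\le P\le xq^{1-d}$ and $\eta\le1/(xq^d)$. By (8), all these numbers therefore lie in a compact subset of $(0,\infty)$ depending only on $d,h,J$.

Quantities without indices refer to a fixed directed edge $(v,u)$, and a hat denotes the same quantity for $(u,v)$. The symbols $\sum$ and $\langle\cdot\rangle$ denote the sum and the average over the $d$ edges leaving $v$. Invariance gives $\mathbb EX=\mathbb E\hat X=\mathbb E\langle X\rangle$.

An edge has five states: two monomers, a monomer at $v$ only, a monomer at $u$ only, both endpoints matched elsewhere, and a dimer. We give them probabilities proportional to

$$P\hat P,\quad qP\hat S,\quad qS\hat P,\quad S\hat S,\quad 1/d. \tag{9}$$

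Let $a$, $b$, $w$ be the probabilities that $v$ is a monomer, is matched elsewhere, or is matched to $u$. Let $s=a+b=1-w$, and let $\chi$ be the probability that the edge is mixed. Put $m=\mathbb Ea$ and $k=\mathbb E\chi$.

**Lemma 1.** *If $(G_n)$ is locally tree-like, every limit point of $(m_{G_n},k_{G_n})$ equals $(m,k)$ for some invariant solution.*

*Proof.* This is the usual description of Gibbs measures on trees (compare [11]). Give each directed edge one of the three types just listed. The weight of a configuration is a product of vertex and edge factors in these types.

View the Gibbs measure from a uniform vertex, identifying its neighbourhood with a ball of the tree uniformly at random. Along a subsequence we obtain an invariant law on the tree with the same local conditional distributions.

Condition on the types at all vertices at distance at least $j$ from the edge $uv$. Let $Z^a,Z^b,Z^w$ be the resulting partition functions of the branch of $v$, one for each type of $(v,u)$. They are obtained from those of depth $j-1$ by

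$$Z^a=x\prod_i(Z_i^a+qZ_i^b),\quad Z^w=\prod_i(qZ_i^a+Z_i^b),\quad Z^b=\frac1d\sum_iZ_i^w\prod_{l\ne i}(qZ_l^a+Z_l^b).$$

For $j\ge3$ they are positive. From then on $P=Z^a/Z^w$ and $S=Z^b/Z^w$ evolve by (8) and stay in a compact subset of $(0,\infty)$. The conditional law of the edge is (9).

By the backward martingale theorem this law converges almost surely as $j\to\infty$. So $r$ converges, since $qr$ is a ratio of two of its probabilities. Then $P$ and $S=P/r$ converge as well. The limit is the required solution. ∎

Put $X_v=x\prod_{i\sim v}\rho(r_{iv})$ and $y_v=1/(X_v+\langle\hat\eta\rangle)$. From (9),

$$a=X_vy_v,\qquad b=Sy_v,\qquad w=\hat\eta\,y_v/d. \tag{10}$$

In particular $a$ depends only on $v$, and $\sum w=1-a$.

**Lemma 2.** *In any solution, the ratio of two values of $\eta$ is at most $e^{2J}$. The same holds for two values of $y$, and for two values of $w$ at one vertex.*

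*Proof.* Let $\overline\eta$ and $\underline\eta$ be the supremum and infimum of $\eta$. By (8),

$$\overline\eta\,(\sigma\underline\eta+xq^d)\le1\le\underline\eta\,(\sigma\overline\eta+xq^{2-d}).$$

Hence $\overline\eta/\underline\eta\le q^{2-2d}\le e^{2J}$. The rest follows from (10) and $xe^{-J}\le X_v\le xe^J$. ∎

### B. Two local inequalities

We compare each directed edge with the homogeneous state having the same ratio $a/b$. Define

$$t\rho(t)=\frac ab=r\rho(\hat r),\qquad\omega=a+\frac b\sigma,\qquad F=H(t)-h,\qquad\zeta=\frac{\omega t^2}{Y(t)}.$$

Then

$$a=\omega\mu(t),\qquad b=\frac{\omega(1+qt)}{Y(t)},\qquad\langle b\rangle=\sigma(1-a),\qquad\langle\omega\rangle=1,\qquad a-b\le\zeta\le a.$$

Also put $\varepsilon=w-\langle w\rangle$ and $\Theta=\sum\varepsilon^2$. The next proposition is the core of the proof.

**Proposition 3.** *For every invariant solution one has $|F|\le5J$ and*

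$$k\ge\mathbb E[\omega\kappa(t)]+\tfrac12\,\mathbb E\Big(\sqrt\zeta-\sqrt{\hat\zeta}\Big)^2. \tag{11}$$

*Moreover there are vertex quantities $\Gamma_0,\Gamma_1$ such that, for every measurable function $c=c(a)\in[0,1]$,*

$$\mathbb E[(c\omega-a)F]\ge\mathbb E\Gamma_c-2J\,\mathbb P(c\ne\hat c),\qquad\Gamma_c=(1-c)\Gamma_0+c\Gamma_1. \tag{12}$$

*They satisfy:*

- $\Gamma_0\ge\Theta/8$;
- $\Gamma_1\ge0$ *if $w\le1/5$ on all edges at the vertex;*
- $\Gamma_1\ge-9J\Theta$ *if $J\ge1$.*

*Proof.* We use $W,U,\pi_a,\pi_b,\ell,\delta_a,\delta_b$ as defined in Appendix B. The number $\alpha$ there equals $a/s$.

*I. The bound (11).* We have $\chi=s(1-\pi_a-\pi_b)(r,\hat r)$, while $\omega\kappa(t)=s(1-\pi_a-\pi_b)(t,t)$ and $\zeta=s\pi_a(t,t)$. By Lemma B1, $\pi_j(r,\hat r)$ is at most the geometric mean of $\pi_j(t,t)$ and $\pi_j(\hat t,\hat t)$, for $j=a,b$. This gives (11).

*II. Two identities.* From (9) and (10), $y_uy_v=dws\,e^{-2U(r,\hat r)}$. Set $A=\frac12\log(y_v/y_u)$ and $\tilde w=b/(d-1)$, so that $\tilde w$ is the mean of $w$ over the other edges at $v$. Then

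$$A=\log a-h-d\langle L(\hat r)\rangle-\tfrac12\log(dws)+U(r,\hat r),$$

$$F=\log a-h-dL(t)-\tfrac12\log(d\tilde ws)+U(t,t).$$

The second formula follows by substituting $(a,b)=s\,(t(t+q),\,1+qt)/W(t,t)$.

We have $|L|\le J/d$ and $0\le U\le J/d$. Lemma 2 gives $|A|\le J$ and $|\log(w/\tilde w)|\le2J$. Hence $|F|\le5J$.

*III. The edge term.* Let $\xi=dw-1+c$ and

$$B_c=\xi\big(A+U(t,t)-U(r,\hat r)\big)+d(c-a)\ell.$$

If the same $c$ is used at both ends of the edge, then $\xi$ is symmetric while $A$ is antisymmetric. By Lemma B1,

$$B_c+\hat B_c=\xi\delta_b+dc(\ell+\hat\ell)-ds(\alpha\ell+\hat\alpha\hat\ell)\ge(d-1)(1-c)\delta_b+dc\,\delta_a\ge0.$$

Since $|\partial_cB_c|\le4J$, a vertex-dependent $c$ gives $\mathbb EB_c\ge-2J\,\mathbb P(c\ne\hat c)$.

*IV. The vertex term.* Let $\tilde\xi=c\omega-a$, and define $\Gamma_c=\langle\tilde\xi F-B_c\rangle$. This is affine in $c$, and (12) follows from step III. Note that

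$$\xi=c-a+d\varepsilon,\qquad\tilde\xi=c-a-c\varepsilon/\sigma,\qquad w-\tilde w=\varepsilon/\sigma.$$

On inserting step II, the terms containing $\log a-h$ and $L(\hat r)$ cancel, leaving

$$\Gamma_c=\tfrac12\big\langle\xi\log(dws)-\tilde\xi\log(d\tilde ws)\big\rangle+\big\langle(\tilde\xi-\xi)U(t,t)+d(c-a-\tilde\xi)L(t)\big\rangle.$$

Now use

$$2U(t,t)=\log\frac sb-\log(1+qt)=2L(t)+\log\Big(1+\frac\nu{(t+q)^2}\Big).$$

The result is

$$\Gamma_0=\tfrac12\sum\varepsilon\log(wb)+\tfrac a2\Big\langle\log\frac{\tilde w}w\Big\rangle+\tfrac12\sum\varepsilon\log(1+qt),$$

$$\Gamma_1=\tfrac12\sum(w\log w-\tilde w\log\tilde w)+\frac1{2\sigma}\sum\varepsilon\log s-\frac1{2\sigma}\sum\varepsilon\log\Big(1+\frac\nu{(t+q)^2}\Big).$$

At a fixed vertex $t$ is an increasing function of $w$. So the last term in each line, taken with its sign, is nonnegative. The middle term of $\Gamma_0$ is nonnegative by Jensen's inequality. Lemmas 2 and B2 bound the remaining terms. ∎

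We record how these estimates will be used. For $R\in(r_1,\infty]$ set

$$\mathcal L_R=\frac{\omega\,(t-r_1)(1-t/R)}{Y(t)}.$$

For any fixed $z>0$, direct expansion gives

$$m-\mu(z)=(1-\mu(z))\;\mathbb E\,\frac{\omega\,(t-z)(t+\rho(z))}{Y(t)}. \tag{13}$$

On the wall put $\theta=1+qr_1+(r_1+q)/r_2$, and consider the affine function

$$\mathcal T(m,k)=\frac{\theta k}{2q}-\sigma r_1(1-m)-\frac m{r_2}.$$

It satisfies $\omega\,\mathcal T(\mu(t),\kappa(t))=\mathcal L_{r_2}$, so it vanishes at $(\mu_1,\kappa_1)$ and $(\mu_2,\kappa_2)$. By (11) and $\theta/q\geq1$,

$$\mathcal T(m,k)\ge\mathbb E\mathcal L_{r_2}+\tfrac14\,\mathbb E\Big(\sqrt\zeta-\sqrt{\hat\zeta}\Big)^2. \tag{14}$$

For each $J>J_c$ we shall prove that every invariant solution satisfies

$$m\ge\mu_1\ \text{ if }h<\gamma(J),\qquad m\le\mu_2\ \text{ if }h>\gamma(J),\qquad\mathcal T(m,k)\ge0\ \text{ if }h=\gamma(J), \tag{15}$$

except possibly at the two values $h=H(\phi_i)$.

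### C. Strong coupling

**Proposition 4.** *There is an absolute constant $J_0$ such that (15) holds for all $d\ge3$ and $J\ge J_0$.*

*Proof.* Throughout, $J$ is larger than a suitable absolute constant. We use Lemma A2 and $q\ge e^{-J/3}$. In particular $|\gamma(J)|\le1$.

*I. A maximum principle for $h\ge-1$.* Let $\overline r=\sup r$ and $\overline P=x\rho(\overline r)^{d-1}$. For a given edge, let $z$ be the mean of the $d-1$ numbers $\rho(r_{iv})$ in (8). Since $\rho(r)-q=\nu P\eta$ on every edge,

$$P\le xz^{d-1},\qquad S\ge\frac{\sigma(z-q)}{\nu\overline P}.$$

The function $z^{d-1}/(z-q)$ increases for $z\ge q\frac{d-1}{d-2}$. In that range we may replace $z$ by $\rho(\overline r)$, obtaining $r\le\overline r\,e^{2(h-H(\overline r))}$.

For smaller $z$ we have $P\le4xq^{d-1}$. Also $1/S\le1/(xq^d)+xq^{2-d}/\sigma$ by (8). Hence $r\le4/q+6x^2q\le r_2$.

If $\overline r>r_2$, then $H(\overline r)>h$ and both bounds are smaller than $\overline r$, a contradiction. Thus $r\le r_2$ on every edge, and so $t\le r_2$. By (13), $m\le\mu_2$.

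*II. An averaged bound from below.* Suppose that either $h<\gamma(J)$ and $R=\infty$, or $h=\gamma(J)$ and $R=r_2$. In both cases $t\le R$ and $R\ge e^{J-3}$.

Let $\tau=J^{-2}$, and divide the vertices into three classes:

$$\mathcal D=\{a\le\tau\},\qquad\mathcal I=\{\tau<a<4/5\},\qquad\mathcal M=\{a\ge4/5\}.$$

Write $\Pi=\mathbb P(v\in\mathcal D,\,u\in\mathcal M)$. We claim that

$$\mathbb E\mathcal L_R\ge-\Pi/10. \tag{16}$$

Take $c=c_*:=1/(200J)$ on $\mathcal D$, and $c=1$ elsewhere. Define

$$\varphi(t)=\frac{c_*(1+qt)/\sigma-(1-c_*)\,t(t+q)}{1-t/R},\qquad\lambda=\frac1{\varphi(r_1)H'(r_1)}.$$

We have $\varphi(r_1)\ge c_*/2$, so $0<\lambda\le4r_1/c_*=O(Je^{-2J/3})$. We estimate

$$\mathcal S=\big\langle\mathcal L_R-\lambda(c\omega-a)F\big\rangle+\lambda\Gamma_c$$

on each class.

*Vertices in $\mathcal D$.* Here $\Gamma_c\ge\Theta/16$ by Proposition 3. The interval $\{t:\mu(t)\le c_*\}$ contains $r_1$ and lies in $(0,1]$. On it the numerator of $\varphi$ takes values in $[0,1]$ and has derivative at most $-q/2$. Since $1/R<q/4$, the function $\varphi$ is nonnegative and decreasing there.

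For an edge with $\mu(t)\le c_*$, the bound $F\le H'(r_1)(t-r_1)$ therefore gives

$$\lambda(c\omega-a)F\le\frac{\varphi(t)}{\varphi(r_1)}\,\mathcal L_R\le\mathcal L_R.$$

For an edge with $\mu(t)>c_*$ we have $\mathcal L_R\ge0$ and $(c\omega-a)F\le5Ja\le5/J$. Such an edge also has $s\le\omega\le\tau/c_*\le1/10$. Its presence forces $\Theta\ge1/4$, hence $\Gamma_c\ge1/64\ge5/J$. So $\mathcal S\ge0$ on $\mathcal D$.

*Vertices outside $\mathcal D$.* Here $c\omega-a=b/\sigma$. From $t\rho(t)\geq\tau$ we get $t\ge\tau/2\ge2r_1$. If $t\le R/2$, then

$$\mathcal L_R-\frac{\lambda bF}\sigma\ge\frac{bt}{4(1+qt)}-8J\lambda b\ge\frac{\tau b}{24}.$$

If $t>R/2$, then $\phi_2<t\le r_2$. In this case $F\le0\le\mathcal L_R$ and $b\le2/R$.

On $\mathcal M$ every $w$ is at most $1/5$, so $\Gamma_1\ge0$ and $\mathcal S\ge0$.

On $\mathcal I$ we have $\langle b\rangle\ge2/15$, and the edges with $t\le R/2$ contribute at least $1/10$ to this average. As $\Theta\le1$,

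$$\mathcal S\ge\frac{\tau}{240}-9J\lambda\ge4J\lambda.$$

Finally $\mathbb P(c\ne\hat c)\le2\,\mathbb P(\mathcal I)+2\Pi$. Therefore (12) yields

$$\mathbb E\mathcal L_R\ge\mathbb E\mathcal S-2J\lambda\,\mathbb P(c\ne\hat c)\ge-4J\lambda\,\Pi,$$

which proves (16).

*III. Conclusion.* Let $h=\gamma(J)$. If $v\in\mathcal D$ and $u\in\mathcal M$, then $\zeta\le\tau$ and $\hat\zeta\ge3/5$. So the last term of (14) is at least $\Pi/10$, and $\mathcal T(m,k)\ge0$.

Let $h<\gamma(J)$. By (13),

$$\frac{m-\mu_1}{1-\mu_1}=(r_1+\rho(r_1))\,\mathbb E\mathcal L_\infty+\mathbb E\,\frac{\omega(t-r_1)^2}{Y(t)}.$$

The first term is at least $-\Pi/5$, because $r_1+\rho(r_1)\le2$. On $\mathcal M$ we have $t\ge1$, so the last integrand is at least $a/4\ge1/5$ there. Since $\mathbb P(\mathcal M)\ge\Pi$, we obtain $m\ge\mu_1$. ∎

### D. Bounded coupling

**Proposition 5.** *There is an absolute constant $d_0$ with the following property. For $d\ge d_0$ and $0\le J\le J_0$, every invariant solution has $m=\mu_1$ whenever (1) has a single solution, and (15) holds if $J>J_c$.*

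*Proof.* Take $d_0\ge5e^{2J_0}$, large enough for Lemma A1 to apply. By Lemma 2, $w\le e^{2J}/d\le1/5$ on every edge. Thus (12) with constant $c$ gives

$$\mathbb E[\omega(c-\mu(t))F]\ge0\qquad\text{for all }c\in[0,1]. \tag{17}$$

If (1) has a single solution, take $c=\mu_1$. The integrand is negative unless $t=r_1$. Hence $t=r_1$ almost surely, and $m=\mu_1$.

Suppose there are three solutions, and set

$$K(t)=\frac{W(t,t)\,(H(t)-h)}{(t-r_1)(r_2-t)}.$$

This is minus the divided difference of the numerator at $r_1,r_2,t$. By Lemma A1 it is strictly decreasing, and it vanishes at $r_0$.

The ratio $\alpha=a/s$ is an increasing function of $t$. Let $\Lambda(t)$ be the affine function of $\alpha$ with $\Lambda(r_i)=1/K(r_i)$ for $i=1,2$. It decreases and changes sign. So $s\Lambda(t)$ is a positive multiple of $c\omega-a$ for some constant $c\in(0,1)$.

Both $\Lambda$ and $K$ are decreasing, positive at $r_1$ and negative at $r_2$. Hence $\Lambda K\le1$ on $[r_1,r_2]$, and $\Lambda K\ge1$ outside it. Since $s/W(t,t)=\omega/Y(t)$, this says

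$$r_2\,\mathcal L_{r_2}\ge s\Lambda(t)F.$$

By (17), $\mathbb E\mathcal L_{r_2}\ge0$. On the wall, (14) then gives $\mathcal T(m,k)\ge0$.

The polynomial $(t-r_1)(t+\rho(r_1))$ is a positive combination of $(t-r_1)(r_2-t)$ and $(t-r_1)^2$. Likewise $(r_2-t)(t+\rho(r_2))$ is a positive combination of $(t-r_1)(r_2-t)$ and $(t-r_2)^2$. So (13) gives $\mu_1\le m\le\mu_2$. ∎

### E. Interpolation along the wall

*Proof of Theorem 1 ii).* By (3), every subsequence of $(p_{G_n})$ has a locally uniform limit point $\overline p$. We show that $g=\overline p-p_d$ vanishes. By (3) and Proposition 1, $g\to0$ as $h\to+\infty$.

For $J\le J_c$, Lemma 1 and Proposition 5 give $m_{G_n}\to\mu_1$ for every $h$. Hence $g$ is constant in $h$, and so $g=0$.

For any $J$, a configuration has at most $dM(D)$ mixed edges, so

$$p_G(h-J,0)\le p_G(h,J)-J/2\le p_G(h,0).$$

Moreover $p_d-J/2\to\frac{d-1}2\log\sigma$ as $h\to-\infty$ by Proposition 1, whatever the value of $J$. The case $J=0$ therefore implies that $g\to0$ as $h\to-\infty$.

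Let $J>J_c$. By Lemma 1, (15) and Fatou's lemma, $g(\cdot,J)$ is nondecreasing to the left of the wall and nonincreasing to its right. Thus

$$0\le g(h,J)\le g(\gamma(J),J).$$

By (6), the inequality $\mathcal T(m,k)\ge0$ means $k\ge\kappa_1+2\gamma'(J)(m-\mu_1)$. Using (3) and (4),

$$\limsup_n\frac{\mathrm d}{\mathrm dJ}\,p_{G_n}(\gamma(J),J)\le\gamma'(J)\,\mu_1+\frac{1-\kappa_1}2=\frac{\mathrm d}{\mathrm dJ}\,p_d(\gamma(J),J).$$

So $g(\gamma(J),J)$ is nonincreasing in $J$. It vanishes at $J_c$, and therefore $g=0$ everywhere. ∎

## Appendix

### A. Properties of the function $H$

**Lemma A1.** *Given $J_0$, for all large $d$, all $J\le J_0$ and all $t>0$,*

$$\big[(1+2qt+t^2)H(t)\big]'''>0.$$

*Proof.* Write $W=1+2qt+t^2$. Direct differentiation gives

$$(W\log t)'''=\frac2{t^3}-\frac{2q}{t^2}+\frac2t,$$

$$(W\log(1+qt))'''=\frac{2q\nu}{(1+qt)^3}+\frac{2q\nu}{(1+qt)^2}+\frac{2q}{1+qt}\le\frac{2+4\nu}t,$$

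$$(WL)'''=2\nu\Big[\frac1{(t+q)^3}-\frac q{(1+qt)^3}\Big]+\frac{2\nu^2}{(t+q)(1+qt)^2}.$$

For $q\ge1/2$ the last expression is $O(\nu^2/(1+t)^3)$. Since $2/t^2-2/t+1\ge1/2$, we obtain $t\,(WH)'''\ge\frac12-O(\nu+d\nu^2)$. Now use $\nu\le2J_0/d$. ∎

**Lemma A2.** *For $J$ larger than an absolute constant and all $d\ge3$, one has $J>J_c$, $\phi_2\le4J/q$, and the following.*

*i) If $h\le1$, then $r_1\le e^{h+1-2J/3}$, $H'(r_1)\ge1/(2r_1)$, and $H(t)-h\le H'(r_1)(t-r_1)$ for all $t>0$.*

*ii) If $h\ge-1$, then $r_2\ge e^{2h-1+J}$.*

*iii) $|\gamma(J)|\le1$, and $\gamma(J)\to\gamma_\infty:=\frac{d-1}2\log\sigma\in(-\frac12,0)$ as $J\to\infty$.*

*Proof.* By (2), $J_c$ is bounded in $d$. By (5), $\phi_1+\phi_2\le2d\nu/q\le4J/q$. We use $L'(t)=\nu/((t+q)(1+qt))$.

i) Since $L'\le\nu/q$,

$$H(t)\ge\log(tq^{1-d})-\tfrac14-(\tfrac12+2J/q)\,t,\qquad H'(t)\ge1/t-\tfrac12-2J/q.$$

At $t=e^{h+1}q^{d-1}$ we have $Jt/q=O(Je^{-J/3})$. So $H(t)>h$, and $H'(z)\ge1/(2z)$ for $z\le t$. This gives the first two claims, and $r_1<\phi_1$.

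By (5), $H'$ decreases on $(0,\phi_1)$ and is negative on $(\phi_1,\phi_2)$. Beyond $\phi_2$ we have $H'(t)\le1/t<1$. Hence $H'\ge H'(r_1)$ to the left of $r_1$, and $H'\le H'(r_1)$ to its right. This gives the third claim.

ii) Since $L(t)\ge-\log q-\nu/(qt)$,

$$H(t)\le\tfrac12\log(tq^{2d-3})+\frac{2J}{qt}.$$

The right side is less than $h$ at $t=e^{2h-1}q^{3-2d}\ge e^{2h-1+J}$.

iii) By Proposition 1, $p_d-J/2\ge\max(h,\gamma_\infty)$, and the difference tends to $0$ as $h\to\pm\infty$. Integrate the bounds $\mu_1\le r_1$ and $1-\mu_2\le2/r_2$, using i) and ii). Uniformly in $d$,

$$p_d-J/2=\gamma_\infty+O(e^{-2J/3})\quad\text{for }h\le\min(\gamma,1),$$

$$p_d-J/2=h+O(e^{-J})\quad\text{for }h\ge\max(\gamma,-1).$$

The first line excludes $\gamma>1$, and the second excludes $\gamma<-1$. Both then apply at $h=\gamma$. ∎

### B. Technical inequalities on an edge and at a vertex

For $r,\hat r>0$ set

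$$W(r,\hat r)=1+q(r+\hat r)+r\hat r,\qquad\pi_a=\frac{r\hat r}W,\qquad\pi_b=\frac1W,$$

$$\alpha=\frac{r(\hat r+q)}W,\qquad\beta=1-\alpha=\frac{1+q\hat r}W,\qquad U=\frac12\log\frac W{(1+qr)(1+q\hat r)}.$$

A hat exchanges $r$ and $\hat r$. Define $t$ by $t\rho(t)=r\rho(\hat r)$, so that the pair $(t,t)$ has the same $\alpha$ and $\beta$ as $(r,\hat r)$. Put

$$\ell=L(\hat r)-L(t)=\log\frac tr,\qquad\delta_j=\frac12\log\frac{\pi_j(t,t)\,\pi_j(\hat t,\hat t)}{\pi_j(r,\hat r)^2}\quad(j=a,b).$$

Since $e^{2U}=\pi_b/(\beta\hat\beta)$, we have $\delta_b=U(t,t)+U(\hat t,\hat t)-2U(r,\hat r)$. Also $\delta_a=\delta_b+\ell+\hat\ell$.

**Lemma B1.** *One has $\delta_a\ge0$, $\delta_b\ge0$ and $\alpha\ell+\hat\alpha\hat\ell\le-\delta_b$.*

The last inequality is a two-point case of the positivity of Sinkhorn divergences [20].

*Proof.* Direct computation gives $\alpha\hat\alpha=\pi_a(1-\nu\pi_b)$ and $\beta\hat\beta=\pi_b(1-\nu\pi_a)$. Let $g_j$ be the geometric mean of $\pi_j(t,t)$ and $\pi_j(\hat t,\hat t)$.

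Apply the same identities to $(t,t)$ and $(\hat t,\hat t)$, and use $(1-y)(1-z)\le(1-\sqrt{yz})^2$. This gives $g_a(1-\nu g_b)\ge\alpha\hat\alpha$ and $g_b(1-\nu g_a)\ge\beta\hat\beta$, that is,

$$(g_a-\pi_a)(1-\nu g_b)\ge\nu\pi_a(g_b-\pi_b),\qquad(g_b-\pi_b)(1-\nu g_a)\ge\nu\pi_b(g_a-\pi_a).$$

If one difference $g_j-\pi_j$ were negative, both would be. Multiplying the inequalities would then give $(1-\nu\pi_a)(1-\nu\pi_b)\le\nu^2\pi_a\pi_b$. This contradicts $\nu(\pi_a+\pi_b)<1$. Hence $\delta_a,\delta_b\ge0$.

Consider the probability vector $(r\hat r,qr,q\hat r,1)/W(r,\hat r)$. Its relative entropy with respect to the analogous vector for $(t,\hat t)$ is

$$-\alpha\ell-\hat\alpha\hat\ell+\log\frac{W(t,\hat t)}{W(r,\hat r)}\ge0.$$

Since $q\le1$, the Cauchy–Schwarz inequality gives $W(t,\hat t)^2\le W(t,t)W(\hat t,\hat t)$. So the logarithm is at most $-\delta_b$. ∎

**Lemma B2.** *Let $d\ge3$, and let $w_1\ge\dots\ge w_d>0$ have sum $T<1$. Put $\varepsilon_i=w_i-T/d$, $\tilde w_i=(T-w_i)/(d-1)$ and $\Theta=\sum\varepsilon_i^2$. Then*

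$$\sum\varepsilon_i\log\big(w_i(T-w_i)\big)\ge\Theta/4.$$

*Moreover the quantity*

$$\sum(w_i\log w_i-\tilde w_i\log\tilde w_i)+\sigma^{-1}\sum\varepsilon_i\log(1-w_i)$$

*is nonnegative if $w_1\le1/5$. It is at least $-18J\Theta$ if $J\ge1$ and $w_1/w_d\le e^{2J}$.*

*Proof.* We use the identity $\sum\varepsilon_iz_i=\frac1d\sum_{i<j}(w_i-w_j)(z_i-z_j)$. For $i<j$,

$$\log\frac{w_i(T-w_i)}{w_j(T-w_j)}\ge\frac{(w_i-w_j)(T-w_i-w_j)}{w_i(T-w_i)}\ge0.$$

Unless $(i,j)=(1,2)$ we have $T-w_i-w_j\ge w_j$, and the middle expression is at least $(w_i-w_j)/2$. Since $w_1-w_2\le w_1-w_3$, these pairs carry at least half of $\sum_{i<j}(w_i-w_j)^2$. This proves the first claim.

On $(0,1/5]$ the function $w\log w-\frac52w^2$ is convex. So, if $w_1\le1/5$, Jensen's inequality gives

$$\sum(w_i\log w_i-\tilde w_i\log\tilde w_i)\ge\tfrac52\big(1-(d-1)^{-2}\big)\Theta\ge\tfrac{15}8\,\Theta.$$

The other term is at least $-\frac32\cdot\frac54\,\Theta$, which proves the second claim.

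In general the first sum is nonnegative by Jensen's inequality. It remains to show that

$$\log\frac{1-w_j}{1-w_i}\le12J\,(w_i-w_j)\qquad(i<j).$$

If $w_i-w_j\le1/4$, this follows from $1-w_i\ge3/8$. Otherwise $1-w_i\ge w_j$ bounds the left side by $\log(1+e^{2J})\le3J$. ∎
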